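\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The graph limit for collective dynamics with time-varying weights:\\ rough interactions and the sharp Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the graph limit of opinion dynamics with time-varying weights, which Ayi and Pouradier Duteil established for Lipschitz interaction functions. We prove it for interaction functions whose local oscillation is controlled only in $L^p$, when the initial opinions have a density in the dual space. This covers the Lipschitz case, Sobolev interactions and discontinuous bounded confidence models. The error is within a constant factor of the best approximation by step functions. We then determine the exact range of validity in dimension $d\ge2$. For continuous $W^{1,p}$ interactions with bounded divergence and $L^q$ densities, the graph limit holds if and only if $p>d$ and $1/p+1/q\le1$. For bounded densities, the exact threshold for the gradient is the Lorentz space $L^{d,1}$.
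\end{abstract}

\section{Introduction}

Systems of interacting agents are used to describe flocks, crowds and the formation of opinions. In the model of McQuade, Piccoli and Pouradier Duteil \cite{MPP}, each agent carries an opinion $x_i\in\R^d$ and a \emph{weight of influence} $m_i$, and the two evolve together:
\begin{equation}\label{eq:intro}
\frac{d}{dt}x_i=\frac1N\sum_{j=1}^N m_j\,\phi(x_j-x_i),\qquad \frac{d}{dt}m_i=\psi_i^{(N)}(x,m).
\end{equation}
Since the weight dynamics may depend on the index $i$, the population cannot in general be described by a density of opinions when $N$ is large. The \emph{graph limit}, which goes back to Medvedev \cite{Med}, keeps the index as a continuous variable $s\in[0,1]$. Ayi and Pouradier Duteil \cite[Theorem 1]{AP} proved this limit for \eqref{eq:intro}, for a Lipschitz function $\phi$ and weight dynamics that are Lipschitz in $L^2$ and sublinear.

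Their result has been extended in several ways, surveyed in \cite{APs}. Paul and Tr\'elat \cite{PT} give rates for locally Lipschitz systems with H\"older dependence on the index. Ben-Porat, Carrillo and Jabin \cite{BCJ} allow a discontinuity in the weight dynamics, for one-to-one initial opinions, bi-Lipschitz if $d>1$. They keep $\phi$ Lipschitz and raise the question of singular interaction functions. Mean-field limits with time-varying weights are known for Coulomb interactions \cite{BCG,BCJ2}, and, for short times, for bounded divergence-free interactions with random data and a smooth limit density \cite{BCH}. With constant weights, there are deterministic results for the one-dimensional bounded confidence model \cite{BHT}, for an isolated singularity \cite{CCH}, and for second-order models with sharp sensitivity regions \cite{CCHS}.

In this paper we ask \emph{how rough the interaction function can be}. We first prove the graph limit, with an optimal error estimate, when the oscillation of $\phi$ on balls of radius $r$ is $O(r)$ in $L^p$. The case $p=\infty$ contains the theorem of \cite{AP}. We then show that the resulting Sobolev range is sharp for $d\ge2$. In our counterexamples the microscopic systems have unique solutions, and these have no limit at any positive time.

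Several ideas come from earlier work. Spaces defined by an integrated oscillation were used by Keller \cite{Kel}. The duality between the gradient of the interaction and the density is familiar from the aggregation equation \cite{BLR}. Our basic estimate develops the weak--strong argument of Carrillo, Choi, Hauray and Salem \cite{CCHS}, who credit it to Hauray. Their argument works in $L^1$, whereas the weight dynamics require an estimate in $L^2$. The conditions $p>d$ and $L^{d,1}$ also appear in Stein's differentiability theorem \cite{Ste} and in the almost everywhere uniqueness of trajectories of a given vector field \cite{CC,BCD}. Finally, the use of moving blobs to connect a cube and a Cantor set is taken from Kumar's construction for a given vector field \cite{Kum}. Here the blobs must be generated by the agents themselves, through one time-independent function $\phi$.

Section \ref{sec:pres} contains the setting and the statements. We prove the graph limit in Section \ref{sec:GL} and apply it to concrete models in Section \ref{sec:ex}. The counterexamples are built in Section \ref{sec:fail}.

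\section{The model and the main results}\label{sec:pres}

Let $I=[0,1]$. We write $\|\cdot\|_r$ for the norm of $L^r(I)$, $B(z,r)$ for open balls in $\R^d$, $B_r=B(0,r)$, and $p'$ for the conjugate exponent of $p$. Let $P_N$ be the operator of averaging over the intervals $[\frac{i-1}N,\frac iN)$, and $E_N$ its range. For $u=(x,m)\in L^\infty(I;\R^d\times\R)$ and a locally bounded Borel function $S$ on $\R^d$, set
\[
\K_S(x,m)(s)=\int_I m(s_*)\,S(x(s_*)-x(s))\,ds_* .
\]
Given $\phi:\R^d\to\R^d$ and $\psi:L^\infty(I;\R^d\times\R)\to L^\infty(I)$, let $F(u)=(\K_\phi(u),\psi(u))$. The \emph{graph limit equation} is
\begin{equation}\label{eq:GL}
\partial_tu=F(u),\qquad u(0)=u_0=(x_0,m_0)\in L^\infty .
\end{equation}
As in \cite{AP}, $\psi_i^{(N)}$ and the initial data of \eqref{eq:intro} are the averages of $\psi$ and $u_0$ over the $i$-th interval. Identifying vectors with step functions $u_N=(x_N,m_N)\in E_N$, the \emph{microscopic system} reads
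\begin{equation}\label{eq:micro}
\partial_tu_N=P_NF(u_N),\qquad u_N(0)=P_Nu_0 .
\end{equation}

We now fix $p\in[1,\infty]$. The spreading of the opinions is measured by
\[
D(x)=\sup\Big\{\int_I g(x(s))\,ds:\ g\in C_c(\R^d),\ g\ge0,\ \|g\|_{L^p(\R^d)}\le1\Big\}.
\]
If $p=\infty$, then $D(x)=1$ for every $x$. If $p<\infty$, then $D(x)$ is the $L^{p'}$ norm of the density of the law of $x$, and is infinite if there is no such density. We denote by $\rho_0$ the density of the law of $x_0$, when it exists.

For a scalar or vector function $S$, let
\[
\osc_rS(z)=\sup_{z',z''\in B(z,r)}|S(z')-S(z'')|,\qquad [S]_{R}=\sup_{0<r\le R}\frac1r\,\|\osc_rS\|_{L^p(B_R)} .
\]
The function $\osc_rS(z)$ is lower semicontinuous in $(r,z)$. We denote by $\V^p$ the space of locally bounded Borel functions with $[S]_R<\infty$ for all $R$. Thus $\V^\infty$ consists of the locally Lipschitz functions, and $\V^p$ grows as $p$ decreases.

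\begin{hyp}\label{hyp:phi}
The interaction function satisfies $\phi\in\V^p$ and $|\phi(z)|\le C_\phi(1+|z|)$.
\end{hyp}

\begin{hyp}\label{hyp:psi}
For every $R$ there is $L_R$ such that, for $u=(x,m)$ and $\tilde u$ in $L^\infty$,
\begin{align}
\|\psi(u)-\psi(\tilde u)\|_2&\le L_R\|u-\tilde u\|_2&&\text{if }\ \|u\|_\infty,\ \|\tilde u\|_\infty,\ D(x)\le R,\label{eq:psilip}\\
\|\psi(u)\|_\infty&\le L_R(1+\|m\|_\infty)&&\text{if }\ \|x\|_\infty,\ \|m\|_1\le R.\label{eq:psigrowth}
\end{align}
\end{hyp}

We call the weight dynamics \emph{sublinear} if \eqref{eq:psigrowth} holds with a constant independent of $R$. We call them \emph{conservative} if $m_0\ge0$, $\int_I\psi(u)=0$ for all $u$, and $|\psi(u)|\le C_R|m|$ a.e.\ whenever $\|u\|_\infty\le R$.

\begin{definition}
A \emph{solution} of \eqref{eq:GL} is a curve that is bounded in $L^\infty$ and Lipschitz in $L^2$ on compact time intervals, and satisfies \eqref{eq:GL} for a.e.\ $t$. It is \emph{regular} if $D(x(t))$ is locally bounded in time. A \emph{solution} of \eqref{eq:micro} is a Krasovskii solution, that is, an absolutely continuous curve in $E_N$ starting from $P_Nu_0$ such that, for a.e.\ $t$,
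\begin{equation}\label{eq:kras}
\partial_tu_N(t)\in\bigcap_{\delta>0}\overline{\mathrm{conv}}\,\{P_NF(\tilde u):\ \tilde u\in E_N,\ \|\tilde u-u_N(t)\|_\infty<\delta\}.
\end{equation}
\end{definition}

Krasovskii solutions include the classical, Carath\'eodory and Filippov solutions. They are classical when $P_NF$ is continuous. Our first result is the following.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $p\in[1,\infty]$. Assume Hypotheses \ref{hyp:phi} and \ref{hyp:psi}, and let $u_0\in L^\infty$ with $D(x_0)<\infty$. Then \eqref{eq:GL} has a maximal regular solution $u$ on an interval $[0,T^*)$, with $T^*>0$, and the following hold.
\begin{enumerate}[(i)]
\item For $T<T^*$, $u$ is the only solution on $[0,T]$, regular or not.
\item For $T<T^*$, there is $C$ such that, for $N$ large, every maximal solution of \eqref{eq:micro} is defined on $[0,T]$ and
\[
\varepsilon_N\le\sup_{t\le T}\|u_N(t)-u(t)\|_2\le C\varepsilon_N,\qquad \varepsilon_N:=\sup_{t\le T}\|u(t)-P_Nu(t)\|_2\xrightarrow[N\to\infty]{}0 .
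\]
If $P_N\psi=\psi$ on $E_N$, one may replace $\varepsilon_N$ by $\|u_0-P_Nu_0\|_2$.
\item If the weight dynamics are sublinear or conservative and $\dv\phi\in L^\infty_\loc$, then $T^*=\infty$. If moreover $m\ge0$ on $[0,T^*)$, which is automatic in the conservative case, a local upper bound on the distribution $\dv\phi$ suffices.
\end{enumerate}
\end{theorem}

The assumptions of \cite[Theorem 1]{AP} imply all of these with $p=\infty$, where the condition on $D(x_0)$ is void. For $p<\infty$, Proposition \ref{prop:kernels} shows that $\V^p$ contains the continuous $W^{1,p}_\loc$ functions if $p>d$. It also shows that $\V^d$ contains those with $\nabla\phi\in L^{d,1}_\loc$, that is,
\begin{equation}\label{eq:lorentz}
\int_0^\infty\big|\{|\nabla\phi|>\lambda\}\cap B_R\big|^{1/d}\,d\lambda<\infty\quad\text{for all }R .
\end{equation}

To state the converse, we say that \emph{the graph limit holds for $(p,q)$} if the solutions of \eqref{eq:micro} converge in $C([0,T];L^2)$ for all $T$, whenever
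\begin{itemize}
\item $\phi\in W^{1,p}_\loc$ is continuous, with $\phi(0)=0$, at most linear growth and bounded divergence;
\item $\psi$ is sublinear and globally Lipschitz in $L^2$, as in \cite{AP};
\item $u_0$ is bounded, $\int_Im_0=1$, and $\rho_0\in L^q(\R^d)$.
\end{itemize}

\begin{theorem}\label{th:sharp}
Let $d\ge2$ and $p,q\in[1,\infty]$. The graph limit holds for $(p,q)$ if and only if
\[
p>d\qquad\text{and}\qquad \frac1p+\frac1q\le1 .
\]
\end{theorem}

At the endpoint, \eqref{eq:lorentz} suffices when $\rho_0\in L^{d'}$. No weaker bound on the distribution function of $\nabla\phi$ does, even for bounded densities.

\begin{theorem}\label{th:lorentz}
Let $d\ge2$, and let $G:(0,\infty)\to(0,1]$ be nonincreasing and integrable, with $\int_0^\infty G^{1/d}=\infty$. There exist
\begin{itemize}
\item an odd, continuous, compactly supported, divergence-free $\phi\in W^{1,1}$ with $|\{|\nabla\phi|>\lambda\}|\le G(\lambda)$ for all large $\lambda$,
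\item a bounded $\psi$ that is globally Lipschitz in $L^2$,
\item bounded data with $m_0\ge0$, $\int_Im_0=1$ and $\rho_0\in L^\infty$,
\end{itemize}
with the following property. For $N=(d+3)2^L$, system \eqref{eq:micro} has a unique solution on $[0,1]$, its weights are nonnegative, and for every $t\in(0,1]$ the sequence $x_N(t)$ has no limit in $L^1(I)$ as $L\to\infty$.
\end{theorem}

\begin{rem}
Our counterexample for $1/p+1/q>1$ has constant weights. That of Theorem \ref{th:lorentz} uses their time dependence, and we do not decide whether one with constant weights exists.
\end{rem}

\section{The graph limit for rough interactions}\label{sec:GL}

Throughout this section, the assumptions of Theorem \ref{th:main} are in force.

\subsection{A weak--strong estimate}

In the next lemma no density is required of $y$ and $\hat y$, so these may be step functions.

\begin{lemma}\label{lem:key}
Let $S\in\V^p$. Let $x,\hat x,y,\hat y:I\to\R^d$ be bounded by $R$, with $D(x),D(\hat x)\le R$. Set $\xi=\max(|y-x|,|\hat y-\hat x|)$ and
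\[
\Delta(s,s_*)=\big|S(y(s_*)-\hat y(s))-S(x(s_*)-\hat x(s))\big| .
\]
Then $\big\|\int_I\Delta(\cdot,s_*)\,ds_*\big\|_2\le9R\,[S]_{5R}\,\|\xi\|_2$.
\end{lemma}

\begin{proof}
For $r>0$ let $\Omega(r,s,s_*)=\osc_{\min(3r,5R)}S\,(x(s_*)-\hat x(s))$, and let $\Omega(0,s,s_*)=0$. By monotone convergence, $\int_Ig(x)\le D(x)\|g\|_{L^p}$ for every lower semicontinuous $g\ge0$. Hence, for every $r\ge0$,
\begin{equation}\label{eq:rows}
\int_I\Omega(r,s,s_*)\,ds_*\le3R[S]_{5R}\,r,\qquad \int_I\Omega(r,s,s_*)\,ds\le3R[S]_{5R}\,r .
\end{equation}
We may assume $\xi\not\equiv0$. Take $f\ge0$ with $\|f\|_2=\|\xi\|_2$, and let $r=\max(f(s),\xi(s),\xi(s_*))$. The two arguments of $S$ in $\Delta$ differ by at most $\min(2r,4R)$, so $f(s)\Delta(s,s_*)\le r\,\Omega(r,s,s_*)$. Therefore
\[
f(s)\Delta(s,s_*)\le f(s)\,\Omega(f(s),s,s_*)+\xi(s)\,\Omega(\xi(s),s,s_*)+\xi(s_*)\,\Omega(\xi(s_*),s,s_*).
\]
We integrate the first two terms first in $s_*$, and the third one first in $s$. By \eqref{eq:rows},
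\[
\int_{I^2}f(s)\Delta(s,s_*)\,ds\,ds_*\le9R[S]_{5R}\|\xi\|_2^2 .
\]
The supremum over $f$ gives the result.
\end{proof}

Take $\hat x=x$ and $\hat y=y$. Since $\K_S$ is linear in $m$ and $S$ is locally bounded, $\K_S$ satisfies an estimate of the form \eqref{eq:psilip}. In particular,
\begin{equation}\label{eq:ws}
\|F(u)-F(\tilde u)\|_2\le\Lambda_R\|u-\tilde u\|_2\qquad\text{if }\ \|u\|_\infty,\ \|\tilde u\|_\infty,\ D(x)\le R .
\end{equation}

\begin{lemma}\label{lem:apriori}
Consider a solution of \eqref{eq:GL} or \eqref{eq:micro} on $[0,T')$, $T'\le T<\infty$, whose weights are bounded by $R$ in $L^1$. Then it is bounded in $L^\infty$ by a constant depending only on $R$, $T$, $\|u_0\|_\infty$, $\phi$ and $\psi$.
\end{lemma}

\begin{proof}
We have $\|\partial_tx\|_\infty\le C_\phi R(1+2\|x\|_\infty)$, so Gronwall's lemma gives $\|x\|_\infty\le X$. Then $\|\partial_tm\|_\infty\le L_{X+R+1}(1+\|m\|_\infty)$ by \eqref{eq:psigrowth}, and we apply Gronwall's lemma again. Both inequalities persist under $P_N$ and under the regularization \eqref{eq:kras}.
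\end{proof}

\subsection{Well-posedness of the graph limit equation}

\begin{proof}[Proof of existence, and of (i) and (iii) in Theorem \ref{th:main}]
\emph{Local existence.} Let $R=1+2\|u_0\|_\infty+2D(x_0)$. Let $\mathcal X$ be the set of $u\in C([0,\tau];L^2)$ with $\|u(t)\|_\infty\le R$ and $D(x(t))\le R$ for all $t$. It is closed, because $D$ is lower semicontinuous on $L^2$. For $u\in\mathcal X$ define
\[
V(t,z)=\int_Im(t,s_*)\,\phi(x(t,s_*)-z)\,ds_* .
\]
This field is measurable in $t$. On $B_{2R}$ it is bounded in terms of $R$ and, as in \eqref{eq:rows}, Lipschitz with constant $C=R^2[\phi]_{5R}$. For small $\tau$ its flow $\Phi_t$ maps $B_R$ into $B_{2R}$, and $|\Phi_t(z)-\Phi_t(z')|\ge e^{-Ct}|z-z'|$. Hence, with $J=e^{dCt}$,
\begin{equation}\label{eq:jac}
\int_{B_R}g\circ\Phi_t\le J\int_{\R^d}g\qquad\text{for all }0\le g\in C_c(\R^d).
\end{equation}
By H\"older's inequality, \eqref{eq:jac} implies $D(\Phi_t\circ x_0)\le J^{1/p}D(x_0)$. So for small $\tau$ the formula
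\[
\hat u(t)=\Big(\Phi_t\circ x_0,\ m_0+\int_0^t\psi(u(t'))\,dt'\Big)
\]
defines an element of $\mathcal X$. Given $u_1,u_2\in\mathcal X$, we apply \eqref{eq:psilip}, and Lemma \ref{lem:key} to $x_1,\hat x_1,x_2,\hat x_2$. This gives
\[
\|\partial_t(\hat u_1-\hat u_2)\|_2\le C'\big(\|u_1-u_2\|_2+\|\hat u_1-\hat u_2\|_2\big).
\]
Thus $u\mapsto\hat u$ is a contraction for some $\tau>0$ depending only on an upper bound for $R$. Its fixed point is a regular solution.

\emph{Uniqueness.} By \eqref{eq:ws} and Gronwall's lemma, a regular solution coincides with any solution that has the same data. This proves (i). We also obtain a maximal regular solution, for which $\|u(t)\|_\infty+D(x(t))$ is unbounded if $T^*<\infty$.

\emph{Global existence.} Assume the conditions of (iii), and suppose that $T^*<\infty$. In the sublinear case, $\|m\|_\infty$ is bounded by Gronwall's lemma. In the conservative case, $|\partial_tm|\le C|m|$ locally in time, so $m\ge0$ and $\|m\|_1$ is constant. In both cases Lemma \ref{lem:apriori} bounds $u$ in $L^\infty$ on $[0,T^*)$.

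The field $V$ associated with $u$ has linear growth, uniformly on $[0,T^*)$. It is locally Lipschitz in $z$, locally uniformly in $t<T^*$. Hence $x(t)=\Phi_t\circ x_0$, and $\Phi_t(B_R)$ stays in a fixed ball. On a neighborhood of this ball, in the sense of distributions,
\[
\dv V(t,\cdot)=-\int_Im(t,s_*)\,(\dv\phi)(x(t,s_*)-\cdot)\,ds_*\ge-C,
\]
with $C$ independent of $t<T^*$. Applying Liouville's formula to mollifications of $V$ and passing to the limit, we get \eqref{eq:jac} with $J=e^{Ct}$. So $D(x(t))$ is bounded too, a contradiction.
\end{proof}

\subsection{Convergence of the microscopic system}

The map $P_NF$ is locally bounded on the finite-dimensional space $E_N$. The right-hand side of \eqref{eq:kras} is therefore upper semicontinuous, with nonempty compact convex values. Such an inclusion has local solutions, and each of them can be continued as long as it stays bounded \cite[\S7]{Fil}.

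\begin{proof}[Proof of (ii) in Theorem \ref{th:main}]
The operators $P_N$ are orthogonal projections converging strongly to the identity. This gives the lower bound. It also gives $\varepsilon_N\to0$, since $u([0,T])$ is compact in $L^2$.

Let $\varepsilon_N<1$ and let $u_N$ be a maximal solution. Let $T_N$ be the supremum of the times $t\le T$ such that $u_N$ exists and $\|u_N-u\|_2\le1$ on $[0,t]$. By Lemma \ref{lem:apriori}, $u_N$ is bounded in $L^\infty$ on $[0,T_N)$, independently of $N$. Since balls are convex, \eqref{eq:ws} and \eqref{eq:kras} give, for a.e.\ $t<T_N$,
\begin{equation}\label{eq:diff}
\|\partial_tu_N-P_NF(u)\|_2\le\Lambda\|u_N-u\|_2 ,
\end{equation}
with $\Lambda$ independent of $N$. The function $e=u_N-P_Nu$ thus satisfies $e(0)=0$ and $\|\partial_te\|_2\le\Lambda(\|e\|_2+\varepsilon_N)$. Hence
\[
\|u_N(t)-u(t)\|_2\le\|e(t)\|_2+\varepsilon_N\le\varepsilon_N\exp(\Lambda t).
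\]
Once $\varepsilon_N\exp(\Lambda T)<1$, continuation shows that $T_N=T$ and that $u_N$ exists on $[0,T]$.

If $P_N\psi=\psi$ on $E_N$, then $P_NF=F$ on $E_N$. In that case \eqref{eq:diff} also holds with $F(u)$ in place of $P_NF(u)$, so $\|u_N(t)-u(t)\|_2\le\|P_Nu_0-u_0\|_2\exp(\Lambda t)$. The matching lower bound is the error at $t=0$.
\end{proof}

\begin{rem}
The proof only uses that the $P_N$ are averages over finite partitions and converge strongly to the identity. It therefore applies to indices in a cube, as in \cite{BCJ}.
\end{rem}

\begin{rem}
The condition on the divergence cannot be dropped from (iii). Given $p\in(d,\infty)$, take $\phi(z)=|z|^{\alpha-1}z$ with $1-d/p<\alpha<1$, so that $\phi\in W^{1,p}_\loc$. Let $m_0\equiv1$ and $\psi\equiv-\kappa<0$. The barycenter is conserved. For $t\le1/\kappa$, the largest distance $r$ from an agent to it satisfies $\dot r\le-2^{\alpha-1}(1-\kappa t)r^\alpha$. If $\kappa$ is small, all agents therefore merge before time $1/\kappa$, for every $N$. Afterwards they may stay together, or follow $x_N(t)=x_N(2/\kappa-t)$. These two solutions have different limits at time $2/\kappa$, so $T^*\le2/\kappa$.
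\end{rem}

\section{Concrete models and the mean-field limit}\label{sec:ex}

\begin{prop}\label{prop:kernels}
\begin{enumerate}[(a)]
\item A continuous $S\in W^{1,p}_\loc$ with $p>d$ belongs to $\V^p$.
\item A continuous $S\in W^{1,1}_\loc$ with $\nabla S\in L^{d,1}_\loc$ belongs to $\V^d$.
\item Let $S(z)=f(|z|)z/|z|$ and $S(0)=0$, where $f$ has bounded variation on every $[0,R]$. Then $S\in\V^1$. If $f$ is constant, then $S\in\V^p$ for all $p<d$ as well.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The case $p=\infty$ is clear. Otherwise, integrate Morrey's inequality $(\osc_rS(z))^p\le Cr^{p-d}\int_{B(z,r)}|\nabla S|^p$ in $z$.

(b) Let $z\in B_R$, $r\le R$ and $A_\lambda=\{|\nabla S|>\lambda\}\cap B_{2R}$. At each $z'\in B(z,r)$, the function $S$ differs from its mean over that ball by at most $C\int_{B(z,r)}|\nabla S(w)|\,|w-z'|^{1-d}dw$. Since $\int_A|w-z'|^{1-d}dw\le C|A|^{1/d}$ for every measurable set $A$, we get
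\[
\osc_rS(z)\le C\int_0^\infty|A_\lambda\cap B(z,r)|^{1/d}\,d\lambda .
\]
By Minkowski's inequality and Fubini's theorem, $\|\osc_rS\|_{L^d(B_R)}\le Cr\int_0^\infty|A_\lambda|^{1/d}d\lambda$.

(c) The region $|z|\le2r$ contributes $O(r^d)$ to $\int_{B_R}\osc_rS$. Elsewhere, $\osc_rS(z)\le\nu([|z|-r,|z|+r])+Cr/|z|$, where $\nu$ is the Stieltjes measure of the variation of $f$. The last term is absent if $d=1$. Both terms have integral $O(r)$. For constant $f$, use $\osc_rS(z)\le Cr/|z|$.
\end{proof}

We turn to the weight dynamics. Among maps that are bounded on bounded subsets of $L^\infty$, property \eqref{eq:psilip} is preserved by sums and products. By Lemma \ref{lem:key}, it also passes from a map $w$ to $u\mapsto\K_S(x,w(u))$ when $S\in\V^p$. This gives two examples. The first is $\psi=m\,\K_S(x,m)$, with $S\in\V^p$ scalar and odd. The second is the \emph{pairwise competition} model of \cite{MPP,BCJ},
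\begin{equation}\label{eq:pair}
\psi(u)(s)=m(s)\int_Im(s_*)\,\frac{\K_\phi(u)(s)+\K_\phi(u)(s_*)}2\cdot\frac{x(s)-x(s_*)}{|x(s)-x(s_*)|}\,ds_* ,
\end{equation}
with $p=1$ or $p<d$, and $z/|z|=0$ at $z=0$. In both examples $\int_I\psi=0$ by antisymmetry, and $|\psi|\le C_R|m|$ when $\|x\|_\infty,\|m\|_1\le R$. So they satisfy Hypothesis \ref{hyp:psi}, and they are conservative if $m_0\ge0$.

\begin{cor}
Let $u_0$ be bounded, with $m_0\ge0$. The conclusions of Theorem \ref{th:main} hold with $T^*=\infty$ in the following cases.
\begin{enumerate}[(a)]
\item $\phi(z)=a(|z|)z$ with $a:[0,\infty)\to[0,\infty)$ any nonincreasing function, $\rho_0\in L^\infty$, and $\psi$ conservative and satisfying Hypothesis \ref{hyp:psi} for $p=1$. This includes the bounded confidence interaction $a=\mathbf 1_{[0,1)}$, in every dimension.
\item $d\ge2$, $\phi$ Lipschitz, $\psi$ given by \eqref{eq:pair}, and $\rho_0\in L^q$ for some $q>d/(d-1)$.
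\end{enumerate}
\end{cor}

\begin{proof}
In case (a), $\phi\in\V^1$ and $\dv\phi=d\,a(|z|)+|z|a'(|z|)\le d\,a(0)$ in the sense of distributions. In case (b), take $p=q'<d$.
\end{proof}

Part (b) removes the bi-Lipschitz assumption of \cite{BCJ} for $d\ge2$. Their one-dimensional result needs no density and is not contained in ours.

\begin{rem}
The subordination of the mean-field limit described in \cite{AP} becomes quantitative. Let $\mu_t$ be the image of $m(t,s)\,ds$ under $x(t,\cdot)$, and let $\mu^N_t=\frac1N\sum_im_i\delta_{x_i}$. Then Theorem \ref{th:main} gives
\[
\Big|\int g\,d(\mu_t^N-\mu_t)\Big|=\Big|\int_I\big(m_N\,g(x_N)-m\,g(x)\big)\,ds\Big|\le C\varepsilon_N\|g\|_{W^{1,\infty}},\qquad t\le T .
\]
\end{rem}

\section{Failure of the graph limit}\label{sec:fail}

In this section $d\ge2$. For $v\in\R^d$ we fix a smooth divergence-free field $U^v$, linear in $v$, supported in $B_1$ and equal to $v$ on $B_{1/2}$. For the basis vector $e_1$ one can take $(\partial_2H,-\partial_1H,0,\dots,0)$, where $H$ is $z_2$ times a cutoff, and similarly for the others.

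\subsection{Interactions below the Lorentz threshold}

We prove Theorem \ref{th:lorentz}. The opinions of two groups will be sums of digits $\pm\gamma_n$, and the groups compress each other in turn. At stage $n$, one group carries an array of thin spikes that shrinks the $n$-th digit of the other. The spikes have alternating signs, so their effects cancel as long as digit $n+1$ is present and intact. The outcome at all scales thus depends on whether the finest digit seen by the $N$ agents is compressed. We arrange that this happens exactly when $L$ is even.

The divergence of $\int G^{1/d}$ is used only in the following lemma.

\begin{lemma}\label{lem:spike}
For $v\ne0$ and $R,\delta>0$, there is a smooth divergence-free field $U$, supported in $B_R$ and equal to $v$ near $0$, such that $|U|\le\sup|U^v|$ and $|\{|\nabla U|>\delta\lambda\}|\le\delta G(\lambda)$ for all $\lambda>0$.
\end{lemma}

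\begin{proof}
Let $2^{-k_0}\le R$, and let $\lambda_k<\infty$ be the length of the interval $\{\lambda>0:\delta G(\lambda)\ge|B_{2^{-k}}|\}$. By Fubini's theorem,
\[
\sum_{k\ge k_0}2^{-k}\lambda_k\ge c_d\int_0^\infty\min\big(2^{-k_0},(\delta G(\lambda))^{1/d}\big)\,d\lambda=\infty .
\]
So there are finitely many numbers $0\le a_k\le\delta2^{-k}\lambda_k/\sup|\nabla U^v|$, $k\ge k_0$, with sum $1$. Set $U(z)=\sum a_kU^v(2^kz)$. On $B_{2^{-k}}\setminus B_{2^{-k-1}}$ only the $k$-th term has a nonzero gradient, so $|\nabla U|\le\delta\lambda_k$ there. Hence $\{|\nabla U|>\delta\lambda\}$ lies in the largest ball $B_{2^{-k}}$ with $\lambda_k>\lambda$, whose measure is at most $\delta G(\lambda)$.
\end{proof}

\subsubsection{Digits and centers}

Choose $v_1,\dots,v_{2d}\in\R^d$ whose coordinates are algebraically independent over $\Q$, and extend the sequence with period $2d$. Any $d$ of these $2d$ vectors form a basis. If a rational combination of them lies in $\R v_n$, then the coefficients of the vectors other than $v_n$ vanish, as one sees from a $2\times2$ minor. Let $\Gamma$ be their rational span. Pick $c$ outside the null set $\Gamma+\bigcup_n\R v_n$. For $n\ge1$ and $\sigma=\pm1$, set
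\[
\gamma_n=2^{-\lceil n/(2d)\rceil}v_n,\qquad \Sigma_n=\Big\{\sum_{j<n}\pm\gamma_j\Big\},\qquad c_{n,\sigma}=\sigma2^{-n}c ,
\]
\[
Z_{n,\sigma}=c_{n,\sigma}+\Sigma_n+2\Z\gamma_{n+1}+2\Z\gamma_{n+2}.
\]
The set of \emph{centers} $Z_{n,\sigma}$ is a finite union of translates of a lattice of rank two, so it is uniformly discrete.

For $j\ge n$, the $v_j$-component in $\Gamma$ of an element of $\Sigma_n-\Sigma_n$ belongs to $4\Z\gamma_j$. Moreover $v_n,v_{n+1},v_{n+2}$ are distinct. Consequently, the rule
\[
\sgn(\zeta)=(-1)^{i+l}\quad\text{for }\zeta\in c_{n,\sigma}+\Sigma_n+2i\gamma_{n+1}+2l\gamma_{n+2}
\]
defines a sign on $Z_{n,\sigma}$, and
\begin{equation}\label{eq:own}
\theta\in\R,\quad\zeta\in Z_{n,\sigma},\quad\zeta+\theta\gamma_n\in Z_{n,\sigma}\quad\Longrightarrow\quad\theta\in4\Z .
\end{equation}
The choice of $c$ gives
\begin{equation}\label{eq:other}
Z_{k,\tau}\cap(c_{n,\sigma}+\Gamma+\R\gamma_n)=\emptyset\qquad\text{if }(k,\tau)\ne(n,\sigma).
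\end{equation}

Let $\omega_n:I\to\{\pm1\}$ be the Rademacher functions, and define
\[
a_0=\sum_{n\text{ odd}}\omega_n\gamma_n,\qquad b_0=\sum_{n\text{ even}}\omega_n\gamma_n .
\]
Each of these functions is uniformly distributed on a parallelepiped. The projection $P_{2^L}$ keeps exactly the terms with $n\le L$.

\subsubsection{A controlled system}

Divide $[\frac1{n+1},\frac1n]$ into five equal intervals, and call the second and fourth $J_{n,+}$ and $J_{n,-}$. Let $\eta_n\in(0,\frac12]$ be rational numbers, chosen below. Let $\theta_{n,\sigma}(t)$ equal $1$ before $J_{n,\sigma}$ and $\eta_n$ after it, and decrease in between along a rescaled copy of one fixed smooth profile. Let $\chi_{n,\sigma}$ be rescaled copies of one cutoff, equal to $1$ on $J_{n,\sigma}$, with disjoint supports in $(\frac1{n+1},\frac1n)$. Define
\[
w_n=-n^22^{-\lceil n/(2d)\rceil}(\dot\theta_{n,+}+\dot\theta_{n,-})\ge0,\qquad y=\sum_{n,\sigma}\chi_{n,\sigma}\,(c_{n,\sigma}-\sigma\theta_{n,\sigma}\gamma_n).
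\]
The $C^3$ norms of $w_n$ and of the $n$-th terms of $y$ are $O(n^C2^{-n/(2d)})$, uniformly in $(\eta_n)$. So $y\in C^3(\R)$, and $y$ vanishes outside $(0,1)$. On $J_{n,\sigma}$ we have
\begin{equation}\label{eq:speed}
\dot y=-\sigma\dot\theta_{n,\sigma}\gamma_n=\sigma n^{-2}w_nv_n .
\end{equation}

The interaction between the two groups will be $W=\sum_{k\ge1,\,\tau=\pm1}W_{k,\tau}$, where
\[
W_{k,\tau}(z)=-\tau k^{-2}\sum_{\zeta\in Z_{k,\tau}\cap B_\varrho}\sgn(\zeta)\,U_k(z-\zeta).
\]
Here $U_k$ comes from Lemma \ref{lem:spike} with $v=v_k$, and the terms of each $W_{k,\tau}$ will have disjoint supports. Let $\alpha_L$ and $\beta_L$ be the sums of $w_n$ over the odd and the even $n\le2\lfloor L/2\rfloor$, respectively. We consider, for $a,b\in E_{2^L}$,
\begin{equation}\label{eq:red}
\begin{cases}
\displaystyle\partial_ta(t,s)=\alpha_L(t)\int_IW\big(a(t,s)+b(t,s_*)+y(t)\big)\,ds_*,&a(0)=P_{2^L}a_0,\\[3mm]
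\displaystyle\partial_tb(t,s)=\beta_L(t)\int_IW\big(a(t,s_*)+b(t,s)+y(t)\big)\,ds_*,&b(0)=P_{2^L}b_0 .
\end{cases}
\end{equation}
The quantity $\sum|\gamma_n|+\sup|y|+\sup|W|\sum\int w_n$ has a bound independent of $\varrho$ and of the remaining choices. We fix $\varrho$ so that $\varrho-1$ exceeds this bound. Then all arguments of $W$ below lie in $B_{\varrho-1}$. Let $\nu_k$ be the number of points of $Z_{k,+}\cup Z_{k,-}$ in $B_\varrho$, and let $K=d+3$.

Starting from $r_0=1$, we make the following choices for $k=1,2,\dots$, in this order.
\begin{enumerate}[1.]
\item Choose $\eta_k$ with $\eta_k|\gamma_k|\le2^{-k}r_{k-1}$. Let $\Xi_k\subset\Gamma$ be the finite set of sums $\sum_{j\le k+1}\lambda_j\gamma_j$, where $\lambda_j\in\{0,\pm1,\pm\eta_j\}$ for $j\le k$ and $\lambda_{k+1}\in\{0,\pm1\}$.
\item Choose $R_k>0$ with $(1+\nu_k)R_k\le2^{-k}r_{k-1}$. For $\tau=\pm1$, we require the balls of radius $R_k$ centered on $Z_{k,\tau}$ to be disjoint, and $Z_{k,\tau}$ to be at distance greater than $2R_k$ from the compact sets
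\begin{gather}
c_{k,\tau}+\Sigma_k-\tau[2\eta_k,2]\gamma_k,\label{eq:avoid1}\\
c_{n,\sigma}+\Xi_k+[-2,2]\gamma_n,\qquad n\le k+1,\quad(n,\sigma)\ne(k,\tau).\label{eq:avoid2}
\end{gather}
This is possible by \eqref{eq:own} and \eqref{eq:other}.
\item Take $U_k$ from Lemma \ref{lem:spike} with $R=R_k$ and $\delta=\delta_k:=2^{-k-2}/(K(1+\nu_k))$. Choose $r_k\in(0,R_k]$ with $U_k=v_k$ on $B_{r_k}$.
\end{enumerate}
The sequence $r_k$ decreases, and for $k\ge1$,
\begin{equation}\label{eq:tails}
\sum_{j>k}\eta_j|\gamma_j|\le\frac{r_k}2,\qquad\sum_{j>k}\nu_jR_j\le2^{-k}r_k .
\end{equation}
We have $|\{|\nabla W_{k,\tau}|>\delta_k\lambda\}|\le\nu_k\delta_kG(\lambda)$ for all $\lambda>0$. So the series defining $W$ converges in $W^{1,1}$ as well as uniformly, and $W$ is continuous, compactly supported and divergence-free. A union bound gives
\begin{equation}\label{eq:grad}
|\{K|\nabla W|>\lambda\}|\le\tfrac12G(\lambda).
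\end{equation}

\begin{prop}\label{prop:red}
System \eqref{eq:red} has exactly one solution. If $L$ is odd, it is constant in time. If $L$ is even, it is
\[
a(t)=\sum_{n\le L,\ n\text{ odd}}\omega_n\,\theta_{n,\omega_n}(t)\,\gamma_n,\qquad b(t)=\sum_{n\le L,\ n\text{ even}}\omega_n\,\theta_{n,\omega_n}(t)\,\gamma_n .
\]
\end{prop}

\begin{proof}
Nothing moves outside the finitely many intervals $J_{n,\sigma}$ with $n\le2\lfloor L/2\rfloor$. We treat them in chronological order, and assume that the claim holds at the beginning of $J=J_{n,\sigma}$. We write the proof for odd $n$. For even $n$, exchange $a$ and $b$.

On $J$ the function $b$ is constant in time, so each $a(\cdot,s)$ solves its own differential equation. Fix $s$. Let $a^*(t)$ be the claimed solution, and let $z^*=a^*(t)+b(s_*)+y(t)$. We write $\omega_j$ for $\omega_j(s)$ if $j-n$ is even, and for $\omega_j(s_*)$ otherwise.

\emph{Step 1: the formula gives a solution.} We show that each pair $(k,\tau)$ has one of two properties.
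\begin{enumerate}[(I)]
\item $\int_IW_{k,\tau}(h+b(s_*))\,ds_*=0$ for every $h$ such that $h+b$ takes its values in $B_{\varrho-1}$.
\item For all $t\in J$ and all $s_*$, the field $W_{k,\tau}$ is constant on $B(z^*,r_k/2)$. The constant is $-\sigma n^{-2}v_n$ if $L$ is even, $(k,\tau)=(n,\sigma)$ and $\omega_n=\sigma$. It is zero otherwise.
\end{enumerate}
For $j\in\{k+1,k+2\}$, the alternating signs give $W_{k,\tau}(z+\gamma_j)=-W_{k,\tau}(z-\gamma_j)$ when both points are in $B_{\varrho-1}$. Take the one of these two indices for which $j-n$ is odd. Then (I) holds as soon as the $j$-th term of $b$ is present and equal to $\omega_j\gamma_j$.

Let $L$ be odd, so that $n\le L-1$. Then (I) holds for $k\le L-2$ and for $k=n$. For any other $k$ we have $L\le k+1$, and
\[
z^*=c_{n,\sigma}+\sum_{j\le L}\omega_j\gamma_j-\sigma\theta_{n,\sigma}\gamma_n
\]
belongs to \eqref{eq:avoid2}. So (II) holds, and the velocity at $a^*$ is zero.

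Let $L$ be even. The digits $j<n$ are still intact, so (I) holds for $k\le n-2$. For $k\ge n-1$, write
\[
z^*=c_{n,\sigma}+\sum_{j<n}\omega_j\gamma_j+(\omega_n\theta_{n,\omega_n}-\sigma\theta_{n,\sigma})\gamma_n+\sum_{n<j\le L}\omega_j\eta_j\gamma_j .
\]
Delete the terms with $j>\max(k,n)$. By \eqref{eq:tails}, this moves the point by at most $r_k/2$. If $(k,\tau)\ne(n,\sigma)$, the new point lies in \eqref{eq:avoid2}. If $(k,\tau)=(n,\sigma)$, it lies in \eqref{eq:avoid1} when $\omega_n=-\sigma$, and it is a center in $B_\varrho$ of sign $+1$ when $\omega_n=\sigma$. This proves (II). The velocity at $a^*$ is therefore $-\sigma n^{-2}w_nv_n$ if $\omega_n=\sigma$, and zero otherwise. By \eqref{eq:speed}, it equals $\dot a^*$.

\emph{Step 2: uniqueness.} Let $a$ be any solution on $J$, and set $e=a(\cdot,s)-a^*$ and $h=a(\cdot,s)+y$. Fix a large $\ell>n$. As long as $|e|<r_\ell/2$, Step 1 gives
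\[
\dot e=w_n\sum_{k>\ell,\,\tau}\int_IW_{k,\tau}(h+b(s_*))\,ds_* .
\]
Hence $|\dot e|\le Cw_n/\ell$. Moreover $\dot e=0$ unless $h$ belongs to a fixed union of balls. Since $b$ takes at most $2^L$ values, \eqref{eq:tails} shows that their diameters add up to at most $d_\ell:=2^{L+1-\ell}r_\ell$. For a unit vector $\mathbf n$, let $\Pi\subset\R$ be the projection of this union along $z\mapsto\mathbf n\cdot z$, and let $g=\mathbf n\cdot h$. By a change of variables, on any time interval,
\begin{equation}\label{eq:cv}
\Big|\int\mathbf 1_\Pi(g)\,\dot g\,dt\Big|\le|\Pi|\le d_\ell .
\end{equation}
There are two cases. If $\dot a^*=-\dot y$ on $J$, then $\mathbf n\cdot\dot e=\mathbf 1_\Pi(g)\dot g$ for every $\mathbf n$. If $\dot a^*=0$ on $J$, take $\mathbf n=\sigma v_n/|v_n|$. For large $\ell$, \eqref{eq:speed} gives $\dot g\ge n^{-2}w_n|v_n|-|\dot e|\ge|\dot e|$, so that $|\dot e|\le\mathbf 1_\Pi(g)\dot g$. In both cases \eqref{eq:cv} yields $|e|\le d_\ell$. Since $d_\ell<r_\ell/2$ for large $\ell$, this bound persists on all of $J$. Letting $\ell\to\infty$ gives $e=0$.
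\end{proof}

\subsubsection{Realization by time-varying weights}

\begin{proof}[Proof of Theorem \ref{th:lorentz}]
Split $I$ into $K=d+3$ equal intervals, which we call the groups $A,B,0,1,\dots,d$. Identify each with $I$ by an increasing affine map. For $N=K2^L$, the operator $P_N$ acts on each group as $P_{2^L}$.

\emph{The weights.} Let $\kappa=K/(d+1)$. Set $m_0=0$ on $A$ and $B$, $m_0=\kappa$ on groups $1,\dots,d$, and $m_0=\kappa+\sum_j\omega_j/(2j^2)$ on group $0$. Then $m_0\ge0$ and $\int_Im_0=1$. Writing $\langle\cdot\rangle$ for the mean over group $0$, define
\[
\mathsf t(m)=\langle m\rangle-\kappa,\qquad \pi_j(m)=\min\big(1,\,2j^2|\langle m\,\omega_j\rangle|\big).
\]
With $M=1+\sup|\dot y|$, let
\[
\psi(u)=
\begin{cases}
1&\text{on group }0,\\
1+\ddot y_i(\mathsf t(m))/M&\text{on group }i\in\{1,\dots,d\},\\
\sum_{n\text{ even}}\pi_n(m)\,\dot w_n(\mathsf t(m))&\text{on }A,\\
\sum_{n\text{ odd}}\pi_{n+1}(m)\,\dot w_n(\mathsf t(m))&\text{on }B.
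\end{cases}
\]
This map is bounded and Lipschitz in $L^2$, because $y\in C^3_c$ and $\sum n^2\|w_n\|_{C^2}<\infty$. It does not depend on $x$, and the weights in \eqref{eq:micro} are explicit. First, $\mathsf t(m_N(t))=t$ and $\pi_j(m_N(t))=\mathbf 1_{j\le L}$. Therefore $m_N$ equals $\beta_L$ on $A$, $\alpha_L$ on $B$, and $\kappa+t+\dot y_i/M$ on group $i\ge1$. On group $0$ it equals $P_Nm_0+t$, with mean $\kappa+t$. All these weights are nonnegative, and bounded on $[0,1]$ uniformly in $L$.

\emph{The opinions.} Given base points $X_g\in\R^d$, one for each group, set $x_0=X_A-a_0$ on $A$, $x_0=X_B+b_0$ on $B$, and $x_0=X_i+a_0$ on group $i$. Then $\rho_0$ is bounded. For $\Lambda>0$ define
\[
\phi_{AB}=-W,\qquad\phi_{Bi}(z)=MU^{e_i}(z/\Lambda)\quad(1\le i\le d),\qquad\phi_{B0}=-\sum_{i=1}^d\phi_{Bi}.
\]
For these pairs put $\phi_{g'g}(z)=-\phi_{gg'}(-z)$, and let $\phi_{gg'}=0$ for all remaining pairs. Set
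\[
\phi(z)=K\sum_{g\ne g'}\phi_{gg'}(z-X_{g'}+X_g).
\]
We take the base points so that $0$ and the differences $X_{g'}-X_g$, $g\ne g'$, are far from one another. The terms of the sum then have disjoint supports, so $\sup|\phi|$ does not depend on $\Lambda$ or on the base points. On $[0,1]$, every agent thus stays within a fixed distance $C_0$ of its base point. Choose $\Lambda>4C_0$. Then spread the base points further, so that group $g'$ acts on group $g$ only through $\phi_{gg'}$. The function $\phi$ is odd, continuous and divergence-free. Apart from two copies of $\pm KW$ its terms are smooth, so \eqref{eq:grad} gives the required bound on $\nabla\phi$.

The velocities in groups $0,\dots,d$ are now explicit functions of time. These groups contribute
\[
\sum_{i=1}^d\big(\kappa+t+\dot y_i/M\big)Me_i-(\kappa+t)\sum_{i=1}^dMe_i=\dot y
\]
to the velocity of $B$. Writing $x_N=X_A-a$ on $A$ and $x_N=X_B+b+y$ on $B$, we obtain exactly \eqref{eq:red}. By Proposition \ref{prop:red}, the solution is unique.

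Fix $t\in(0,1]$ and an odd $n\ge1/t$. For $L\ge n$, the integral $\int_Ia(t,s)\omega_n(s)\,ds$ equals $\gamma_n$ if $L$ is odd and $\eta_n\gamma_n$ if $L$ is even. So $x_N(t)$ has no limit.
\end{proof}

\subsection{Densities below the dual exponent}

\begin{prop}\label{prop:dual}
Let $2\le d<p<\infty$ and $1\le q<p'$. Let $\psi\equiv0$ and $m_0\equiv1$. There exist a continuous, compactly supported, divergence-free $\phi\in W^{1,p}$ with $\phi(0)=0$, and a bounded $x_0$ with $\rho_0\in L^q$, with the following property. For $N=2^L$ large, \eqref{eq:micro} has a unique solution on $[0,1]$, and for every $t\in(0,1]$ the sequence $x_N(t)$ has no limit in $L^1(I)$.
\end{prop}

\begin{proof}
We build a chain of clusters, each of which sets the next larger one in motion. Fix $\beta\in(p,q')$, and set $r_n=2^{-n\beta/d}$ and $V_n=5n^2r_{n-1}$. Since $\beta>d$, we can choose $n_0\ge10$ such that $V_n$ decreases and $14V_n<2^{-n}/20$ for $n\ge n_0$.

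\emph{The data.} Let $I_{n_0}=(2^{-n_0},1]$, and $I_n=(2^{-n},2^{1-n}]$ for $n>n_0$. On $I_n$, let $x_0$ be uniformly distributed in $B(X_n,r_n)$, where $X_n=(-1)^n(1+2^{-n})e_1$. Then $\|\rho_0\|_{L^q}\le C\sum2^{-n}r_n^{-d/q'}<\infty$. For $N=2^L$ with $L>n_0$, the agents form the clusters $n_0,\dots,L$, together with one extra agent coming from $[0,2^{-L}]$. Its initial position is
\[
X^*_L=2^L\sum_{n>L}2^{-n}X_n=(-1)^{L+1}\big(\tfrac13+\tfrac152^{-L}\big)e_1 .
\]

\emph{The interaction.} Let $g_n=e_1$ for odd $n$ and $g_n=e_2$ for even $n$. Let $f$ be smooth and nondecreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. By cutting off stream functions in the variables $(z_1,z_2)$, we obtain smooth divergence-free fields $\phi_n,\tilde\phi_n$ supported in $B_{10V_n}$ such that
\[
\phi_n(z)=2^{n+1}V_n\,f(z\cdot g_{n+1}/r_n)\,g_n,\qquad\tilde\phi_n(z)=2^nV_n\,g_n\qquad\text{on }B_{5V_n}.
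\]
They are bounded by $C2^nV_n$, and their gradients by $Cn^22^n$. Define
\[
\phi(z)=\sum_{n\ge n_0}\phi_n(z-z_n)+\sum_{n\ge n_0,\ n\text{ even}}\tilde\phi_n(z-\tilde z_n),\qquad z_n=X_{n+1}-X_n,\quad\tilde z_n=X_n^*-X_n .
\]
The series converges uniformly because $\beta>d$. It converges in $W^{1,p}$ because $\sum n^22^nV_n^{d/p}<\infty$ for $\beta>p$.

\emph{The dynamics.} We have $|z_n|=2+\frac322^{-n}$ and $|\tilde z_n|=\frac43+\frac652^{-n}$. Give the extra agent the index $L$ and the base point $X_L^*$. The difference of two base points with indices $k\le l\le L$ has one of the following lengths:
\begin{itemize}
\item less than $1$;
\item $2+2^{-k}+2^{-l}$, with $l-k$ odd;
\item $\frac43+2^{-k}+\frac152^{-L}$, with $L-k$ even.
\end{itemize}
Comparing the cases $k<n$, $k=n$ and $k>n$, we see that this difference is at distance at least $\frac1{10}2^{-\min(k,n)}$ from the centers $z_n$ and $\tilde z_n$ that occur in $\phi$. The only exceptions are $X_{n+1}-X_n=z_n$ and, for even $L$, $X^*_L-X_L=\tilde z_L$.

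Suppose that every agent of index $k$ is within $2V_k$ of its base point. By the choice of $n_0$, only these exceptional interactions occur. Also $\phi$ is smooth near all differences of opinions, which gives uniqueness. The extra agent is at rest. Cluster $L$ has velocity $V_Lg_L$ if $L$ is even, and is at rest otherwise. An agent $x$ of a cluster $n<L$ has velocity $V_ng_n$ times the mean of
\[
f\Big(\big((x'-X_{n+1})-(x-X_n)\big)\cdot g_{n+1}/r_n\Big)
\]
over the agents $x'$ of cluster $n+1$. Since $r_n+V_n<2V_n$, this description remains valid on $[0,1]$.

If $L$ is odd, nothing moves, because the initial arguments of $f$ are at most $2$. Let $L$ be even. Cluster $n$ moves only in the direction $+g_n$, which is orthogonal to $g_{n+1}$. Once every agent of cluster $n+1$ has traveled a distance $5r_n$, the arguments of $f$ are at least $3$. From then on cluster $n$ has speed $V_n$, and it travels $5r_{n-1}$ in time $n^{-2}$. By downward induction, cluster $n$ has speed $V_n$ after time $\sum_{k>n}k^{-2}<1/n$.

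Given $t\in(0,1]$, fix $n>\max(n_0,1/t)$. For all even $L\ge n$ we have $|x_N(t)-P_Nx_0|\ge V_n(t-1/n)$ on $I_n$, while $x_N(t)=P_Nx_0$ for odd $L$. So $x_N(t)$ has no limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If $p>d$ and $q\ge p'$, then $D(x_0)<\infty$, since $\rho_0$ has compact support. Theorem \ref{th:main} and Proposition \ref{prop:kernels}(a) give the graph limit for all $T$. If $p>d$ and $q<p'$, it fails by Proposition \ref{prop:dual}. If $p\le d$, apply Theorem \ref{th:lorentz} with $G(\lambda)=\big((3+\lambda)\log(3+\lambda)\big)^{-d}$. Since $\int_0^\infty\lambda^{d-1}G(\lambda)\,d\lambda<\infty$, the resulting compactly supported $\phi$ belongs to $W^{1,d}$, hence to $W^{1,p}$, and $\rho_0$ belongs to every $L^q$.
\end{proof}

\end{document}
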